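\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TPCA}{\mathrm{TPCA}}

\title{Hardness of Noiseless Tensor Decomposition\\ with Decaying Weights: A Reduction from Tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sum of $r$ random rank-1 tensors in $(\RR^n)^{\otimes k}$ is believed to be hard to decompose once $r \gg n^{k/2}$. The existing evidence concerns low-degree polynomials. A reduction from a standard hard problem has been missing, and one obstacle is that the standard problems contain independent noise while a sum of rank-1 tensors does not.

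We give such a reduction when the weights of the components decay geometrically. The input is $T_0+\kappa T_1+\kappa^2T_2+\cdots$, where the $T_\ell$ are independent random tensors with $r$ components each and $\kappa>0$ is an arbitrarily small constant. No noise is added, and the algorithm may read any polynomial number of exact digits of each entry. Assuming the usual hardness conjecture for tensor PCA, we prove that for $r\ge n^{k/2+\epsilon}$ no polynomial-time algorithm can even weakly recover a component of $T_0$. The exponent is optimal for every $k\ge3$: a component slightly heavier than the rest can be found in polynomial time for $r\le n^{k/2-\epsilon}$, and by exhaustive search for $r\le n^{k-1-\epsilon}$. The reduction also transfers subexponential lower bounds with no loss in the exponent. Its main step shows that, to an efficient observer, the interfering components contain Gaussian noise that accounts for a constant fraction of their variance.
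\end{abstract}

\section{Introduction}

In \emph{random tensor decomposition} one is handed the tensor
\begin{equation}\label{eq:canonical}
\sum_{j=1}^r a_j^{\otimes k},
\end{equation}
built from independent random vectors $a_j\in\RR^n$, and is asked to find these vectors. The order $k\ge3$ is fixed and $n$ is large. This is the basic average-case model for the computational step in the method of moments.

For $k=3$, a line of work reaches $r\approx n^{3/2}$ in polynomial time~\cite{GM,MSS,DdL}, and $n^{k/2}$ is the accepted threshold for general $k$. The components remain identifiable up to $r\approx n^{k-1}$. Jha, Mazzali and Xu~\cite{JMX} recently interpolated between these two scales for $k\in\{3,4\}$: up to logarithmic factors, rank $n^{k/2}D^{k/2-1}$ can be handled in time $n^{\tilde O(D)}$.

\paragraph{Evidence for a statistical-computational gap.}
Wein~\cite{Wei} gave the first evidence that $n^{k/2}$ is a barrier. He made one component slightly heavier than the others and proved that low-degree polynomials cannot estimate it when $r\gg n^{k/2}$. A sharper dependence on the degree is reported in~\cite[Remark~1.2]{JMX}. These results concern a restricted class of algorithms. The restriction matters most for noiseless problems, where lattice methods can beat low-degree polynomials~\cite{ZSWB,DK}. Indeed, Wein cautions that his bound should be read as evidence only about algorithms that tolerate noise. He also asks for evidence based on a reduction. To our knowledge, no reduction to a noiseless model with independent random components has been published.

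\paragraph{Tensor PCA.}
The natural source for a reduction is \emph{tensor PCA}~\cite{RM}, in which a single term $a^{\otimes k}$ is observed under Gaussian noise of variance $\sigma^2$ per entry. Its conjectured threshold is $\sigma^2\approx n^{k/2}$. If the other $r-1$ terms of~\eqref{eq:canonical} were Gaussian noise, then decomposition would be tensor PCA with $\sigma^2\approx r$. This heuristic predicts the known algorithmic thresholds (see~\cite[Section~2]{JMX}). However, its premise is false: a polynomial of degree 4 distinguishes those terms from Gaussian noise whenever $r\ll n^k$~\cite{Wei}. We prove a weaker form of the premise that is enough to derive hardness.

\subsection{Layered Tensor Decomposition}

We study the largest component recovery problem of~\cite{Wei}, with further components at geometrically smaller scales.

\begin{problem}[Layered tensor decomposition]\label{prob:layered}
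Fix $k\ge3$, $\delta\ge0$ and $\kappa\in(0,1)$. The input is
\[
T=(1+\delta)a_1^{\otimes k}+\sum_{j=2}^r a_j^{\otimes k}+\sum_{\ell=1}^\infty\kappa^\ell\sum_{j=1}^r a_{\ell j}^{\otimes k},
\]
where all the vectors are independent and uniform on $\{\pm1\}^n$. The task is to estimate a component $a_j$ of the top layer, up to sign.
\end{problem}

Setting $\kappa=0$ would give Wein's problem, and also setting $\delta=0$ would give~\eqref{eq:canonical}. We allow $\kappa$ to be as small a positive constant as one likes. The squared weights sum to $\Theta(r)$, so $r$ is the effective rank.

Write $[T]_B$ for $T$ with each entry rounded down to a multiple of $2^{-B}$. An algorithm chooses a polynomial $B=B(n)$ and receives $[T]_B$. This covers every polynomial-time machine that reads the exact binary expansions of the entries.

\subsection{Main Results}

Our assumption is that tensor PCA is hard below its spectral threshold.

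\begin{definition}\label{def:tpca}
Let $W\in(\RR^n)^{\otimes k}$ have i.i.d.\ $\mathcal N(0,1)$ entries, and let $a$ be independent of $W$ and distributed like one component. The hypothesis $\TPCA(\beta,\tau)$ says that no randomized test with running time $n^{O(1)}\tau(n)$ does the following along an infinite sequence of $n$: it accepts $n^{\beta/2}W$ with probability $O(1/n)$, and it accepts $a^{\otimes k}+n^{\beta/2}W$ with probability $1-o(1)$.
\end{definition}

\begin{conjecture}[Tensor PCA]\label{conj}
$\TPCA(\beta,1)$ holds for every $\beta>k/2$.
\end{conjecture}

The conjecture is supported by sum-of-squares and low-degree lower bounds~\cite{HKP,KWB}. Hardness of tensor PCA at this threshold has also been derived from a partite form of hypergraph planted clique~\cite{BB} and from noisy XOR~\cite{BH}.

\begin{theorem}\label{thm:main}
Consider Problem~\ref{prob:layered} with $r=\lceil n^\alpha\rceil$ for a fixed $\alpha>0$.
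\begin{itemize}
\item (``Hard'') Suppose $\alpha>k/2$ and Conjecture~\ref{conj} holds. For every $\gamma<1/4$, the unit vector $x$ returned by any polynomial-time algorithm satisfies
\[
\Pr\Big[\max_{j\le r}|\langle x,a_j\rangle|\ge n^{1/2-\gamma}\Big]=n^{-\omega(1)}.
\]
\item (``Easy'') Suppose $\alpha<k/2$ and $\delta>0$. A polynomial-time algorithm returns $x\in\{\pm1\}^n$ with $|\langle x,a_1\rangle|=(1-o(1))n$, with probability $1-o(1)$.
\item (``Possible'') Suppose $\alpha<k-1$ and $\delta>0$. Exhaustive search achieves the same guarantee.
\end{itemize}
\end{theorem}

The first item is our main contribution. Since $\|a_j\|=\sqrt n$, it excludes even a polynomially small correlation, obtained with polynomially small probability. It applies to all polynomial-time algorithms, including algebraic and lattice methods. The other two items are unconditional, and show that the exponent $k/2$ is exact and that the obstruction is computational. Section~\ref{sec:general} extends the lower bound to spherical components, other weights, and subexponential time.

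\subsection{Discussion}

\subsubsection{The role of the lower layers}

We do not prove hardness for $\kappa=0$, and that case remains open. In our proof the hardness comes entirely from the lower layers, while the top layer may be arbitrary. Every layer has to be followed by a comparable one, down to and beyond the precision of the input.

The lower layers need only $n^{k/2+\epsilon}$ components each, however many the top layer has. They can therefore be made polynomially small in Frobenius norm relative to a top layer of the form~\eqref{eq:canonical}. For a fixed precision they can also be truncated, so that the total number of components is $n^{k/2+2\epsilon}$ (Remark~\ref{rem:finite}).

\subsubsection{The detection-recovery gap}

The degree-4 test mentioned above rules out any attempt to replace the interfering components by Gaussian noise alone. We replace them by Gaussian noise \emph{plus an independent remainder} that the reduction can sample. The remainder carries the higher cumulants that such tests detect. The noise carries a constant fraction of the variance, which is enough to hide a component.

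\subsection{Proof Techniques}

\subsubsection{Lower bound}

Let $\xi$ be a centered rank-1 term, and let $G$ be the Gaussian tensor with the same covariance. The proof has three steps.

First, consider a bounded number of terms $w_i\xi_i$ under noise $\sigma G$ with $\sigma^2\gg n^{k/2}$. We show that the acceptance probability of any efficient test is, up to error $n^{-C}$, a polynomial of bounded degree in the weights $w_i$. It follows that the test is sensitive only to the first few moments of $\sum_iw_i\xi_i$. This step adapts the hardness amplification of Nagda and Raghavendra~\cite{NR}, who remove the low-degree part of a test and then apply a noise operator. See also~\cite{HS} for planted clique and~\cite{NW} for Gaussian models.

Second, take one component from each of $L$ consecutive layers. Their weights are distinct, so they can be perturbed to lower the sum of squares while fixing every other power sum up to degree $L$. Adding a multiple of $G$ restores the variance, and then all moments up to order $L$ agree. Thus, in the presence of noise, we can exchange these components for different ones together with a little \emph{new} noise. Moment matching with a Gaussian summand is familiar from statistical query lower bounds~\cite{DKS}. Here its purpose is to supply the noise for later exchanges.

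Third, we iterate across scales. We begin by adding noise so small that it changes none of the digits the algorithm reads. It is still large enough to permit exchanges in very deep layers. An exchange at scale $w$ needs noise variance slightly above $w^2n^{k/2}$ and does not use that noise up. The $r$ exchanges at this scale together release variance of order $w^2r$. When $r\gg n^{k/2}$, this permits the exchanges at the next scale, and so on up to the top layer. The bookkeeping resembles Lindeberg's replacement method and the hybrid argument for stretching a pseudorandom generator~\cite{BM}.

\subsubsection{Upper bound}

Polynomial-time recovery below $n^{k/2}$ is folklore for equal weights~\cite{JMX}, and~\cite{Wei} gives a quasi-polynomial estimator for unequal weights. We include a proof that covers our model. It runs a spectral method on a tensor network, as in~\cite{HSSS,MW,DdL}, and shapes the network as an expander, as in~\cite{Wei}.

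\subsection{Future Directions}

\begin{itemize}
\item \textbf{A single layer.} Can hardness of~\eqref{eq:canonical} itself be derived from a standard conjecture? Our argument has no smaller scale from which to start.
\item \textbf{A converse.} Would a better algorithm for tensor PCA give a better algorithm for decomposition?
\item \textbf{Other signals.} Theorem~\ref{thm:noise} uses little about tensors beyond a transitive symmetry of the signal. It may be useful for other noiseless superposition problems, such as sparse matrix factorization.
\end{itemize}

\section{General Setting and Results}\label{sec:general}

For the lower bound, the components are uniform either on $\{\pm1\}^n$ or on the sphere of radius $\sqrt n$. Definition~\ref{def:tpca} refers to the same distribution. We consider
\begin{equation}\label{eq:general}
T=\sum_{j=1}^s\lambda_ja_j^{\otimes k}+\sum_{\ell=1}^\infty\kappa^\ell\sum_{j=1}^r b_j\,a_{\ell j}^{\otimes k},
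\end{equation}
where $r=\lceil n^\alpha\rceil$, $s\le n^{O(1)}$, $\lambda_j>0$ and $b_j\in[1,1/\kappa]$. Fixed parameters such as $\alpha,\beta,\delta,\kappa$ are rational, and $s$ and the weights are computable in polynomial time. Besides Problem~\ref{prob:layered}, this includes the smoothly decaying sum $\sum_{i\ge0}\kappa^{i/r}a_i^{\otimes k}$, for which $s=1$ and $b_j=\kappa^{j/r-1}$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\beta\ge k/2$ and $\nu,\gamma\ge0$ satisfy
\[
\beta+2\nu<\alpha\qquad\text{and}\qquad\beta+2k\gamma<k.
\]
Suppose $\max_j\lambda_j=O(n^\nu)$, and assume $\TPCA(\beta,\tau)$. Let $B$ be any polynomial. If an algorithm maps $[T]_B$ to a unit vector $x$ in time $n^{O(1)}\tau(n)$, then
\[
\Pr\Big[\max_{j\le s}|\langle x,a_j\rangle|\ge n^{1/2-\gamma}\Big]=n^{-\omega(1)}.
\]
\end{theorem}

Thus, under Conjecture~\ref{conj}, a component stays hidden even when its weight is nearly $(r/n^{k/2})^{1/2}$. This agrees with the dependence on the weights in Wein's low-degree bound.

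To state the result behind Theorem~\ref{thm:lower}, define
\[
\mu=\EE\,a^{\otimes k},\qquad \xi=a^{\otimes k}-\mu,\qquad \Sigma=\operatorname{Cov}(\xi),\qquad N=\sum_{\ell=1}^\infty\kappa^\ell\sum_{j=1}^rb_j\,\xi_{\ell j}.
\]
Symbols such as $\xi_i$ and $\xi_{\ell j}$ denote independent copies of $\xi$. Symbols such as $G,G',G''$ denote independent samples from $\mathcal N(0,\Sigma)$. The tensor $N$ is the centered contribution of the lower layers, and its covariance is $\Theta(r)\Sigma$. We call a randomized procedure \emph{efficient} if it runs in time $n^{O(1)}\tau(n)$.

\begin{theorem}[Noise from interference]\label{thm:noise}
Assume $\TPCA(\beta,\tau)$ with $k/2\le\beta<\alpha$. For every constant $C$ and polynomial $B$, there are a constant $c>0$ and a random tensor $R$, independent of $G$ and samplable in polynomial time, with the following property. Suppose an efficient procedure chooses a tensor $S$, receives $[S+Z]_B$, and outputs a bit. Then its acceptance probabilities for
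\[
Z=N\qquad\text{and}\qquad Z=c\sqrt r\,G+R
\]
differ by $O(n^{-C})$.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $T=\sum_{j=1}^s\lambda_ja_j^{\otimes k}+E$, where $s\le n^{O(1)}$, the $a_j$ are independent and uniform on $\{\pm1\}^n$, and $E$ is arbitrary with entries of size $e^{-\Omega(n)}$. Suppose $\lambda_1=1+\delta$ for a fixed $\delta>0$, $\lambda_j\in[0,1]$ for $j\ge2$, and $\sum_j\lambda_j^2=O(n^\alpha)$. With probability $1-o(1)$, one can find $x\in\{\pm1\}^n$ with $|\langle x,a_1\rangle|=(1-o(1))n$
\begin{enumerate}
\item[(a)] in polynomial time, if $\alpha<k/2$;
\item[(b)] in time $2^nn^{O(1)}$, if $\alpha<k-1$.
\end{enumerate}
\end{theorem}

The first item of Theorem~\ref{thm:main} is Theorem~\ref{thm:lower} with $\nu=0$, $\tau=1$ and $\beta$ slightly above $k/2$. The other two follow by applying Theorem~\ref{thm:upper} to $[T]_n$, with the rounding error and the layers beyond the $n$th absorbed into $E$.

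\begin{remark}[Subexponential time]
For $k/2<\beta<k-1$, the best known algorithms for tensor PCA take time $\exp(n^{(2\beta-k)/(k-2)+o(1)})$; see~\cite{WEM,KWB}. Suppose this is optimal, in the sense that $\TPCA(\beta,\exp(n^d))$ holds for all $d<(2\beta-k)/(k-2)$. Let $\beta$ approach $\alpha\in(k/2,k-1)$ in Theorem~\ref{thm:lower}. We find that constant correlation in Problem~\ref{prob:layered} is unattainable in time $\exp(n^d)$ for every $d<(2\alpha-k)/(k-2)$. This is the exponent achieved in~\cite{JMX} for the single-layer model.
\end{remark}

\begin{remark}[Finitely many components]\label{rem:finite}
By Lemma~\ref{lem:digits}, deleting the layers beyond $J=\lceil(B+\log^2n)\log^2n\rceil$ changes the random entries of $[T]_B$ with probability $n^{-\omega(1)}$. Take $r=\lceil n^{k/2+\epsilon}\rceil$ and $B=\lceil n^{\epsilon/2}\rceil$. Then the lower bound of Theorem~\ref{thm:main} holds for a weighted sum of at most $n^{k/2+2\epsilon}$ random rank-1 terms, given to $B$ digits. The smallest weights in this sum lie below the precision.
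\end{remark}

\section{Proof of Theorem~\ref{thm:lower}: Lower Bound}

\subsection{Setup}

Throughout this section we assume $\TPCA(\beta,\tau)$ with $\beta\ge k/2$, and $n$ is large. Fix a rational $\epsilon\in(0,1)$ with $\beta+4\epsilon<\alpha$, and set
\[
\eta=n^{-\epsilon},\qquad\theta=\eta\,n^{-\beta/2},\qquad\sigma=\frac1{\eta\theta}=n^{\beta/2+2\epsilon}.
\]
For a test $f$, we write $f(y)\in[0,1]$ for its acceptance probability on input $y$.

We describe the reductions using real numbers. Deterministic entries, such as $T_{iijj}$ for the hypercube with $k=4$, carry no information and are not regarded as part of the input. Every other quantity that a reduction rounds, or compares with a threshold without slack, has an independent Gaussian summand of variance at least $2^{-n^{O(1)}}$. Computing with polynomially many bits therefore changes all acceptance probabilities by an exponentially small amount.

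Let $V$ be the span of the support of $\xi$, and let $P$ be the orthogonal projection onto $V$. Inverses of $\Sigma$ are taken on $V$. Let $\Gamma$ be the group of coordinate sign changes for the hypercube, and the orthogonal group for the sphere. It acts orthogonally on tensors, acts transitively on the support of $\xi$, and preserves the laws of $\xi$ and $G$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] $Pa^{\otimes k}=\xi$ and $\Sigma\succeq P$. In particular, $\|\Sigma^{-1/2}\xi\|\le\|\xi\|\le n^{k/2}$.
\item[(b)] There is a constant $c_0\in(0,1)$ such that every entry of $\xi$ either is identically zero or falls in any given interval of length $c_0$ with probability at most $1/2$.
\item[(c)] $\EE\langle a,x\rangle^{2k}=O(1)$, uniformly over unit vectors $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mu$ is $\Gamma$-invariant, $\langle a^{\otimes k},\mu\rangle$ is constant, so it equals its mean $\|\mu\|^2$. Hence $\mu\perp V$ and $Pa^{\otimes k}=\xi$. To finish (a), we show that $\EE\langle Q,a^{\otimes k}\rangle^2\ge\|Q\|^2$ for $Q\in V$.

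For the hypercube, group the index tuples by the set $I$ of indices that occur an odd number of times. On the class of $I$, of size $n_I\ge1$, the tensor $Q$ takes a single value $Q_I$. The second moment is therefore $\sum_In_I^2Q_I^2\ge\sum_In_IQ_I^2=\|Q\|^2$. For the sphere, let $g\sim\mathcal N(0,I_n)$. Since $Q$ is symmetric, the top Hermite component of $\langle Q,g^{\otimes k}\rangle$ has squared norm $k!\,\|Q\|^2$. Thus
\[
k!\,\|Q\|^2\le\EE\langle Q,g^{\otimes k}\rangle^2=\EE(\|g\|^2/n)^k\cdot\EE\langle Q,a^{\otimes k}\rangle^2,
\]
and $\EE(\|g\|^2/n)^k=1+o(1)$.

For (b), a nonconstant monomial on the hypercube is a uniform sign. On the sphere, each of the finitely many types of degree-$k$ monomial converges in law to a monomial in independent Gaussians, which has no atoms. Part (c) holds because $a$ is subgaussian.
\end{proof}

Given an instance $Y$ of tensor PCA, part (a) lets us form $n^{-\beta/2}PY$ and add independent $\mathcal N(0,\Sigma-P)$ noise. Consequently, no efficient test distinguishes
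\begin{equation}\label{eq:source}
G\qquad\text{from}\qquad G+n^{-\beta/2}\xi
\end{equation}
in the sense of Definition~\ref{def:tpca}.

We use two facts about Gaussian space. The noise operator $U_\rho f(y)=\EE f(\rho y+\sqrt{1-\rho^2}\,G')$ multiplies the Hermite component of degree $j$ by $\rho^j$. The Carbery--Wright inequality~\cite{CW} states that a nonzero polynomial $p$ of degree at most $D$ satisfies
\begin{equation}\label{eq:cw}
\Pr\big[|p(G)|\le t\,\|p\|_2\big]\le C_0D\,t^{1/D}\qquad(t>0),
\end{equation}
where $C_0$ is an absolute constant and $\|p\|_2^2=\EE\,p(G)^2$.

\subsection{Acceptance Probabilities are Nearly Polynomial}

Let $\pi_0,\dots,\pi_D$ be the Lagrange basis polynomials for the nodes $0,1/D,\dots,1$. A sequence $u=u_n$ is called \emph{computable} if it can be approximated to any polynomial number of digits in polynomial time.

\begin{lemma}\label{lem:interp}
For every integer $C>0$ there is a constant $D$ with the following property. Let $f$ be an efficient test, let $\zeta$ be either $\xi$ or $G'$, and put $h(v)=\EE f(G+v\theta\zeta)$. For every computable $u\in[0,1]$,
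\[
\Delta:=h(u)-\sum_{i=0}^D\pi_i(u)\,h(i/D)=O(n^{-C}).
\]
\end{lemma}

\begin{proof}
Choose $D$ with $\eta^D\le n^{-C-2}$, and let $K=1+\max_{v\in[0,1]}\sum_i|\pi_i(v)|$.

\emph{The case $\zeta=\xi$.} Applying a random element of $\Gamma$ before running $f$ leaves $h$ unchanged. We may therefore assume that $\EE_Gf(G+v\theta\xi)=h(v)$ for every value of $\xi$. Define
\[
F=U_{u\eta}f-\sum_{i=0}^D\pi_i(u)\,U_{i\eta/D}f.
\]
The degree-$j$ Hermite component of $F$ is that of $f$ multiplied by
\[
\eta^j\Big(u^j-\sum_i\pi_i(u)(i/D)^j\Big).
\]
This factor vanishes for $j\le D$ and is always at most $K\eta^j$ in absolute value. Hence $\|F\|_2\le Kn^{-C-2}$, and
\begin{equation}\label{eq:null}
\Pr\big[|F(G)|>n^{-C-1}\big]=O(n^{-2}).
\end{equation}

Now fix $\xi$ and put $f_v(y)=f(y+v\theta\xi)$. Then
\[
F(G+n^{-\beta/2}\xi)=U_{u\eta}f_u(G)-\sum_{i=0}^D\pi_i(u)\,U_{i\eta/D}f_{i/D}(G).
\]
Write the right side as $p(G)+e(G)$, where $p$ is its Hermite part of degree at most $D$. Each $f_v$ is bounded by 1, so $\|e\|_2\le Kn^{-C-2}$. Also $\EE\,p(G)=\Delta$, so $\|p\|_2\ge|\Delta|$.

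Suppose that $|\Delta|>n^{-C}$ for infinitely many $n$. For these $n$, inequality~\eqref{eq:cw} gives $|p(G)|\ge4n^{-C-1}$ with probability $1-o(1)$. Chebyshev's inequality gives $|e(G)|\le n^{-C-1}$ with probability $1-o(1)$. Both estimates are uniform in $\xi$, so
\begin{equation}\label{eq:planted}
\Pr\big[|F(G+n^{-\beta/2}\xi)|\ge3n^{-C-1}\big]=1-o(1).
\end{equation}
For any $y$, we can estimate $F(y)$ to within $n^{-C-1}/2$, with exponentially small failure probability, using $O(n^{2C+3})$ runs of $f$. Accept when the estimate exceeds $2n^{-C-1}$ in absolute value. By~\eqref{eq:null} and~\eqref{eq:planted}, this efficient test distinguishes the pair~\eqref{eq:source}, a contradiction.

\emph{The case $\zeta=G'$.} This case needs no hardness assumption. Let $d=\dim V\le n^k$. For $0\le t<1$, the density of $G+tG'$ with respect to the law of $G$ has Hermite expansion $\sum_{j\ge0}t^{2j}\Lambda_j$, where $\Lambda_j$ has degree $2j$ and does not depend on $t$. Its second moment is
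\[
\sum_{j\ge0}t^{4j}\|\Lambda_j\|_2^2=(1-t^4)^{-d/2},
\]
so $\|\Lambda_j\|_2^2\le d^j$. Since $\beta\ge k/2$, we have $\theta^2\sqrt d\le\eta^2$. Set $t=v\theta$ and discard the terms with $2j>D$. This approximates $h$, uniformly on $[0,1]$ and with error $O(\eta^D)$, by a polynomial of degree at most $D$. Interpolation is exact for that polynomial, so $\Delta=O(K\eta^D)$.
\end{proof}

\subsection{Extrapolating from Small Signals}

\begin{definition}
A \emph{packet} is a random tensor $X=w_0G'+\sum_{i=1}^mw_i\xi_i$, where $m$ and the algebraic numbers $w_0,\dots,w_m\in[0,1]$ do not depend on $n$.
\end{definition}

The next lemma lets us compare two packets at a signal strength so small that a purely statistical estimate applies.

\begin{lemma}\label{lem:extrap}
Let $X,X'$ be packets, let $f$ be an efficient test, and put
\[
H(u)=\EE f(G+u\theta X)-\EE f(G+u\theta X').
\]
Let $A$ be a positive integer. If $|H(u)|\le n^{-A}$ for all $u\in[0,n^{-k}]$ and all large $n$, then $H(\eta)=O(n^{-\epsilon A/(2k)})$.
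\end{lemma}

\begin{proof}
By adding zero weights, we may assume that the two packets have the same $m$. Let
\[
h(v_0,\dots,v_m)=\EE f\Big(G+\theta v_0G'+\theta\sum_{i=1}^mv_i\xi_i\Big).
\]
Let $\tilde h$ be the polynomial of degree at most $D$ in each variable that agrees with $h$ on $\{0,1/D,\dots,1\}^{m+1}$, where $D$ comes from Lemma~\ref{lem:interp} with $C=A$.

We claim that $h=\tilde h+O(n^{-A})$ at any computable point of $[0,1]^{m+1}$. To see this, interpolate in one variable at a time. At each step the other variables take computable values, and the corresponding summands can be sampled inside the test. Thus Lemma~\ref{lem:interp} applies. It is used a bounded number of times, and its errors are multiplied by bounded coefficients. This proves the claim.

Restricting $\tilde h$ to the two rays given by the weights of $X$ and $X'$, we obtain a polynomial $p(u)=\sum_{j=0}^{D'}p_ju^j$, with $D'=(m+1)D$, such that
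\[
H(u)=p(u)+O(n^{-A})\qquad\text{for each computable }u\in[0,1].
\]
Apply this at the points $i/D'$, for $0\le i\le D'$. Since $|H|\le1$, interpolation gives $p_j=O(1)$. Apply it next at the points $n^{-k}i/D'$. The assumption on $H$ then gives $p_j=O(n^{kj-A})$. We use the second bound for $j\le A/(2k)$ and the first for larger $j$, and conclude that
\[
p(\eta)=O(n^{-A/2})+O(\eta^{A/(2k)}).
\]
One more application, at $u=\eta$, completes the proof.
\end{proof}

\subsection{Exchanging Components for Noise}

\begin{lemma}\label{lem:match}
For every integer $L\ge2$ there are algebraic numbers $w_0,\dots,w_L\in(0,1)$ such that the packets
\begin{equation}\label{eq:packets}
X=\sum_{i=1}^L\kappa^i\xi_i\qquad\text{and}\qquad X'=w_0G'+\sum_{i=1}^Lw_i\xi_i
\end{equation}
have the same moments of every order up to $L$.
\end{lemma}

\begin{proof}
Newton's identities give a polynomial bijection, with rational coefficients, between the coefficients of a monic polynomial of degree $L$ and the first $L$ power sums of its roots. Start from the polynomial with roots $\kappa,\dots,\kappa^L$. Decrease its second power sum by $w_0^2$, for a small rational $w_0>0$, and keep the other $L-1$ power sums fixed. The original roots are simple and lie in $(0,1)$. Hence, for small $w_0$, the new roots $w_1,\dots,w_L$ are real, algebraic, and lie in $(0,1)$.

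The order-$j$ cumulant tensor of $\sum_iw_i\xi_i$ is $\sum_iw_i^j$ times that of $\xi$. The summand $w_0G'$ contributes $w_0^2\Sigma$ at order 2 and nothing at other orders. So the cumulants of $X$ and $X'$ agree up to order $L$, and therefore so do their moments.
\end{proof}

\begin{proposition}\label{prop:exchange}
For the packets~\eqref{eq:packets} and any efficient test $f$,
\[
\EE f(\sigma G+X)-\EE f(\sigma G+X')=O(n^{-\epsilon L/(2k)}).
\]
\end{proposition}

\begin{proof}
Let $\tilde f(y)=f(\sigma y)$, and define $H$ from $\tilde f$ as in Lemma~\ref{lem:extrap}. The quantity to be bounded is $H(\eta)$.

For $y\in V$, let $\varphi_y(t)=\EE\tilde f(G+ty)$. Differentiating the Gaussian density shows that $\varphi_y^{(j)}(0)$ is a homogeneous polynomial of degree $j$ in $y$, and that
\[
|\varphi_y^{(j)}(t)|\le\sqrt{j!}\,\|\Sigma^{-1/2}y\|^j\qquad\text{for all }t.
\]
Expand $\varphi_y$ to order $L$ and average over $y=X$ and over $y=X'$. The Taylor polynomials have the same mean by Lemma~\ref{lem:match}. In both cases $\EE\|\Sigma^{-1/2}y\|^{L+1}=O(n^{k(L+1)/2})$, by Lemma~\ref{lem:basic}(a) and the bound $\dim V\le n^k$. Hence
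\[
H(u)=O\big((u\theta n^{k/2})^{L+1}\big).
\]
For $u\le n^{-k}$ and large $n$, this is at most $n^{-L}$ in absolute value. Now apply Lemma~\ref{lem:extrap} with $A=L$.
\end{proof}

\subsection{Adding Noise Below the Precision}

Call an entry \emph{random} if it is not identically zero in $\xi$. All other entries vanish on $V$.

\begin{lemma}\label{lem:digits}
Let $J=\lceil(B+\log^2n)\log^2n\rceil$, and let $S$ be independent of $N$. With probability $1-n^{-\omega(1)}$, every random entry of $S+N$ is at distance at least $\kappa^{J/2}$ from $2^{-B}\mathbb Z$.
\end{lemma}

\begin{proof}
Choose an integer $g=O(\log n)$ with $\rho:=\kappa^g\le c_0\kappa n^{-k/2}/8$, and let $m=B+\lceil\log^2n\rceil$. Fix a random entry, and let $z_i$ be that entry of $b_1\xi_{gi,1}$. Then $|z_i|\le n^{k/2}/\kappa$. After conditioning on all the other components, the entry of $N$ is $\sum_{i=1}^m\rho^iz_i$ plus a constant.

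Suppose this sum lies in a given interval of length $c_0\rho^m/2$. Then each $z_i$ lies in an interval, determined by $z_1,\dots,z_{i-1}$, whose length is at most
\[
\frac{c_0}2+\frac{2n^{k/2}}\kappa\cdot\frac\rho{1-\rho}\le c_0.
\]
By Lemma~\ref{lem:basic}(b) and $b_1\ge1$, this has probability at most $2^{-m}$.

The entries of $N$ are bounded by $n^{O(1)}$. Given $S$, only $2^Bn^{O(1)}$ points of $2^{-B}\mathbb Z$ are therefore within distance 1 of a possible value of the entry. A union bound over these points and over the entries shows that all the distances are at least $c_0\rho^m/4$, except with probability $2^{B-m}n^{O(1)}=n^{-\omega(1)}$. Finally, $c_0\rho^m/4\ge\kappa^{J/2}$ because $gm=o(J)$.
\end{proof}

\subsection{Moving the Noise Up the Layers}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Take $J$ from Lemma~\ref{lem:digits}, and choose $C'$ with $Jr\le n^{C'}$. Next choose $L\ge2$ with $\epsilon L/(2k)\ge C+C'$, and let $X,X',w_0$ be as in Lemma~\ref{lem:match}. Note that $J$ does not depend on $L$.

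Group the layers into stages of $L$ layers each. This writes
\[
N=\sum_{t=0}^\infty\kappa^{tL}\sum_{j=1}^rb_jX_{tj},\qquad X_{tj}=\sum_{i=1}^L\kappa^i\xi_{tL+i,\,j},
\]
where the $X_{tj}$ are independent copies of $X$. Our first hybrid is
\[
Z_0=\sum_{t=0}^{J-1}\kappa^{tL}\sum_{j=1}^rb_jX_{tj}+\kappa^{JL}w_0\sqrt r\,G.
\]
The difference $Z_0-N$ lies in $V$. With probability $1-n^{-\omega(1)}$, its entries have size at most $\kappa^Jn^{O(1)}<\kappa^{J/2}$. By Lemma~\ref{lem:digits}, we have $[S+Z_0]_B=[S+N]_B$ with probability $1-n^{-\omega(1)}$.

Define $Z_1,\dots,Z_{Jr}$ by replacing the packets $X_{tj}$, one at a time and in order of decreasing $t$, by independent copies of $X'$.

Consider the step that replaces $X_{tj}$. The current hybrid contains an independent Gaussian summand with covariance at least
\[
\kappa^{2(t+1)L}w_0^2\,r\,\Sigma.
\]
For $t=J-1$, this is the last term of $Z_0$. For smaller $t$, it is the sum of the Gaussian parts of the $r$ packets in stage $t+1$, all of which have been replaced already. Since $\beta+4\epsilon<\alpha$, we have $\kappa^{L+1}w_0\sqrt r\ge\sigma$ for large $n$. Since also $b_j\le1/\kappa$, we can split off $\kappa^{tL}b_j\sigma G$ from this summand. The hybrids before and after the step are therefore distributed as
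\begin{equation}\label{eq:step}
\kappa^{tL}b_j(\sigma G+X)+R_{tj}\qquad\text{and}\qquad\kappa^{tL}b_j(\sigma G+X')+R_{tj},
\end{equation}
where $R_{tj}$ is independent of the other terms and can be sampled in polynomial time.

Given a procedure as in the theorem, define a single efficient test $f$ as follows. On input $y$, choose $(t,j)$ uniformly, let the procedure choose $S$, give it $[S+\kappa^{tL}b_jy+R_{tj}]_B$, and return its answer. By~\eqref{eq:step} and telescoping, the acceptance probabilities of the procedure for $Z_0$ and $Z_{Jr}$ differ by
\[
Jr\cdot\big|\EE f(\sigma G+X)-\EE f(\sigma G+X')\big|.
\]
This is $O(n^{-C})$ by Proposition~\ref{prop:exchange}.

Finally, the packets of stage 0 in $Z_{Jr}$ contribute a Gaussian summand with covariance at least $w_0^2r\Sigma$. So $Z_{Jr}$ has the required form, with $c=w_0$.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
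Take $\epsilon$ small enough that
\begin{equation}\label{eq:eps}
\beta+2\nu+4\epsilon<\alpha\qquad\text{and}\qquad\beta+2k\gamma+8\epsilon<k.
\end{equation}
Suppose an algorithm $\mathcal A$ violates the conclusion. We may assume that $\mathcal A$ obeys its time bound and returns a unit vector on every input. Let $j$ be uniform in $[s]$, and say that $\mathcal A$ \emph{succeeds} if its output $x$ satisfies $|\langle x,a_j\rangle|\ge n^{1/2-\gamma}$. For some constant $C_1$ and infinitely many $n$, success has probability at least $2n^{-C_1}$.

Write $T=S+N$, where $S$ is the top layer plus the mean of the lower layers. A procedure can sample $j$ and the top layer, run $\mathcal A$, and check for success. We may thus apply Theorem~\ref{thm:noise} with $C=C_1+1$. It shows that, for infinitely many $n$, the algorithm succeeds with probability at least $n^{-C_1}$ on the input
\begin{equation}\label{eq:noisy}
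[S+c\sqrt r\,G+R]_B.
\end{equation}

We turn this into a test $f$ using Gaussian cloning~\cite{BBH}. On input $y$, the test sets $y_\pm=(y\pm G')/\sqrt2$. It samples $j$, the tensor $R$, and the top components other than $a_j$. These determine $S'=S-\lambda_j(a_j^{\otimes k}-\mu)$, which does not involve $a_j$. The test then runs $\mathcal A$ on
\begin{equation}\label{eq:sim}
\Big[S'+\sqrt2\,\sigma\lambda_j\,y_++\big(c^2r-2\sigma^2\lambda_j^2\big)^{1/2}G''+R\Big]_B.
\end{equation}
The square root is real by~\eqref{eq:eps}. If $\mathcal A$ returns $x$, the test accepts when $|\langle y_-,x^{\otimes k}\rangle|\ge n^\epsilon$.

Let $y=G+u\theta\xi$ with $\xi=a^{\otimes k}-\mu$. Then $y_\pm=G_\pm+u\theta\xi/\sqrt2$, where $G_+$ and $G_-$ are independent copies of $G$. By Lemma~\ref{lem:basic}(c),
\begin{equation}\label{eq:check}
\langle y_-,x^{\otimes k}\rangle=\frac{u\theta}{\sqrt2}\big(\langle a,x\rangle^k+O(1)\big)+\langle G_-,x^{\otimes k}\rangle,
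\end{equation}
and, given $a$ and $x$, the last term is a centered Gaussian with variance $O(1)$.

For $u\le n^{-k}$, the first term of~\eqref{eq:check} is at most 1 in absolute value. So $f$ accepts with probability $\exp(-\Omega(n^{2\epsilon}))$. We may therefore apply Lemma~\ref{lem:extrap} with $X=\xi$, $X'=0$ and any constant $A$. This gives
\begin{equation}\label{eq:negl}
\EE f(G+\eta\theta\xi)=n^{-\omega(1)}.
\end{equation}

For $u=\eta$, on the other hand, we have $u\theta=1/\sigma$. Then~\eqref{eq:sim} has exactly the distribution~\eqref{eq:noisy}, with $a$ in the role of $a_j$. When $\mathcal A$ succeeds, the first term of~\eqref{eq:check} has absolute value at least $n^{k/2-k\gamma}/(2\sigma)\ge n^{2\epsilon}/2$, by~\eqref{eq:eps}. In that event $f$ accepts with probability $1-o(1)$. Hence $\EE f(G+\eta\theta\xi)\ge n^{-C_1}/2$ for infinitely many $n$, contradicting~\eqref{eq:negl}.
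\end{proof}

\section{Proof of Theorem~\ref{thm:upper}: Upper Bound}

Both algorithms are built from polynomials of bounded degree in the entries of $T$. The error $E$ changes the matrix $M$ and the objective $\Phi$ below by $o(1)$, which the arguments tolerate. We therefore set $E=0$.

\subsection{Expander Graphs}

We use the following standard fact, in the form recorded in~\cite[Section~4.1]{Wei}. For every large even $v$ there is a $k$-regular graph $\mathcal G$ on $v$ vertices in which every cut has at least $k$ edges, and every set $U$ of at most $v/2$ vertices has at least $0.08|U|$ outgoing edges.

\begin{lemma}\label{lem:graph}
Let $0<\alpha'<k/2$ and $q\ge1$. For large $v$, one can delete $q$ edges from $\mathcal G$ so that every partition of the vertices into $p\ge2$ parts is crossed by at least $\alpha'(p-1)$ of the remaining edges.
\end{lemma}

\begin{proof}
Let $K=q/(1-2\alpha'/k)$, and delete $q$ edges whose pairwise distances in $\mathcal G$ exceed $25K$. Suppose a partition is crossed by $m$ edges of $\mathcal G$, of which $t$ are deleted. Each part has at least $k$ outgoing edges, so $m\ge kp/2$. If $m\ge K$, then $m-t\ge m-q\ge2\alpha'm/k\ge\alpha'p$.

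Now suppose $m<K$, and let $U$ be the union of all parts except a largest one. By expansion, $|U|\le2m/0.08<25K$. Each of the $t$ deleted crossing edges has an endpoint in $U$. By our choice of distances, different edges meet different connected components of $\mathcal G[U]$. Each component sends at least $k$ edges to the largest part. Summing the boundaries of all the parts gives $2m\ge k(p-1)+kt$. Hence $m-t\ge k(p-1)/2$.
\end{proof}

\subsection{Constructing the Matrix}

Fix $\alpha<\alpha'<k/2$, and fix $q\ge k$ with $sn^{-q/3}=o(1)$. Take the graph from Lemma~\ref{lem:graph}, with $v$ constant. Split each deleted edge into two half-edges, called a \emph{left leg} and a \emph{right leg}. Assign pairwise disjoint sets $I_e\subseteq[n]$ of size $\Theta(n)$ to the remaining edges and the legs.

A \emph{labeling} $\phi$ chooses $\phi(e)\in I_e$ for each edge or leg $e$. For a vertex $z$, let $T_z(\phi)$ be the entry of $T$ indexed by the $k$ labels at $z$. We define a matrix $M$ whose rows and columns are indexed by the labels of the left and right legs, respectively. Its entries are
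\[
\prod_{\text{edges }e}|I_e|^{-1}\prod_{\text{legs }e}|I_e|^{-1/2}\;\sum_\phi\prod_zT_z(\phi),
\]
where $\phi$ ranges over the labelings with the specified leg labels. This matrix can be computed in polynomial time.

Expanding each copy of $T$ assigns a component to each vertex. We write $M=M_0+M_1$, where $M_0$ collects the constant assignments.

\subsection{Signal Term}

Let $x_j$ be the tensor product, over the left legs $e$, of the unit vectors $|I_e|^{-1/2}a_j|_{I_e}$. Define $y_j$ in the same way from the right legs. Then
\[
M_0=\sum_{j=1}^s\lambda_j^v\,x_jy_j^\top.
\]
By Hoeffding's inequality, with probability $1-o(1)$ we have $|\langle x_i,x_j\rangle|\le n^{-q/3}$ and $|\langle y_i,y_j\rangle|\le n^{-q/3}$ for all $i\ne j$. Both Gram matrices are then within $o(1)$ of the identity in operator norm. It follows that the top singular value of $M_0$ is $(1+\delta)^v+o(1)$, the next is at most $1+o(1)$, and the top left singular vector is within $o(1)$ of $\pm x_1$.

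\subsection{Noise Term}

We use the iterated noncommutative Khintchine inequality~\cite{HP,BLNH}. Let
\[
Y=\sum_{i_1,\dots,i_h}\varepsilon^{(1)}_{i_1}\cdots\varepsilon^{(h)}_{i_h}A_{i_1,\dots,i_h},
\]
where all the signs $\varepsilon^{(t)}_i$ are independent and uniform, $h$ is constant, and the matrix dimensions and index ranges are $n^{O(1)}$. A \emph{flattening} is the block matrix obtained from the coefficients $A_{i_1,\dots,i_h}$ by attaching each $i_t$ to either the row index or the column index. The inequality states that $\EE\|Y\|$ is at most $O(\log^{h/2}n)$ times the largest operator norm of a flattening.

\begin{lemma}\label{lem:noise-term}
$\EE\|M_1\|=o(1)$.
\end{lemma}

\begin{proof}
A nonconstant assignment partitions the vertices into $p\ge2$ \emph{regions}, which receive distinct components $j_1,\dots,j_p$. There are boundedly many partitions, so it suffices to treat one. Let $m\ge\alpha'(p-1)$ be its number of crossing edges. An edge inside a region contributes a factor of 1 after summation and normalization.

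Color the components independently and uniformly with colors $1,\dots,p$. The sum over distinct $j_1,\dots,j_p$ is $p^p$ times the expectation of the sum in which each $j_i$ is required to have color $i$. By convexity, it suffices to bound the latter sum for a fixed coloring.

For each region $i$ and each crossing edge or leg $e$ incident to it, consider the family of signs $(a_j)_l$ with $j$ of color $i$ and $l\in I_e$. These families are disjoint, and each term contains exactly one sign from each. The Khintchine inequality therefore applies.

Fix a flattening. Call an index $j_i$ or $\phi(e)$ \emph{two-sided} if it appears in both the row and the column index, and \emph{one-sided} otherwise. Up to zero rows and columns, the flattening is a Kronecker product with one factor for each index. A two-sided index gives a diagonal matrix of norm $O(1)$. A one-sided index gives a vector, whose squared norm is $O(n^\alpha)$ for $j_i$ and $O(n)$ for $\phi(e)$. The squared normalization is $\Theta(n^{-2m-2q})$. Thus the squared norm of the flattening is
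\[
O\big(n^{\alpha p_1-m-b}\big),
\]
where $p_1$ counts the one-sided regions and $b$ counts the two-sided crossing edges and legs.

We claim that $\alpha p_1-b\le\alpha(p-1)$. This is clear if $p_1<p$. If $p_1=p$, each region lies wholly on the row side or wholly on the column side. If all regions lie on one side, then $q$ legs are two-sided. Otherwise, every edge between the two sides is two-sided, and there are at least $\alpha'$ such edges by Lemma~\ref{lem:graph}. In both cases $b\ge\alpha$, which proves the claim.

The squared norm is therefore $O(n^{\alpha(p-1)-m})=O(n^{\alpha-\alpha'})$, which outweighs the logarithmic factor.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
By Lemma~\ref{lem:noise-term} and the singular value gap of $M_0$, the top left singular vector of $M$ is within $o(1)$ of $\pm x_1$ with probability $1-o(1)$. Reshape it into a matrix whose rows are indexed by the first left leg $e$, and take the entrywise signs of the top left singular vector of that matrix. This recovers $\pm a_1|_{I_e}$ with $o(n)$ errors.

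Run this procedure twice, taking $I_e$ to be the first and then the last $\lceil2n/3\rceil$ coordinates. Align the two signs on the overlap and combine the answers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
For $x,a\in\{\pm1\}^n$, let $\rho=\langle x,a\rangle/n$ and
\[
K(x,a)=\binom nk^{-1}\sum_{|I|=k}\prod_{i\in I}x_ia_i.
\]
Then $K=\rho^k+O(1/n)$. Newton's identities also give $|K|\le C_2(|\rho|^k+n^{-k/2})$ for a constant $C_2$. The objective $\Phi(x)=\sum_j\lambda_jK(x,a_j)$ is a linear function of $T$, and we return a maximizer over the hypercube. Write $\rho_j=\langle x,a_j\rangle/n$. By Chebyshev's inequality, $\Phi(a_1)=1+\delta+o(1)$ with probability $1-o(1)$.

Fix $\zeta>0$, and choose $\rho_0\in(0,1)$ with $C_2(1+\delta)\rho_0^{k-2}\le\zeta/8$. We first bound the terms with $|\rho_j|\le\rho_0$. For fixed $x$, let
\[
Z_j=\frac n\zeta\,\lambda_jK(x,a_j)\,\mathbf 1\{|\rho_j|\le\rho_0\}.
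\]
Then $|Z_j|\le n\rho_j^2/8+o(1)$. Since $K(x,a_j)$ has mean zero, Hoeffding's inequality gives $|\EE Z_j|\le e^{-\Omega(n)}$. We also have $\EE K(x,a_j)^4=O(n^{-2k})$ and $\EE e^{n\rho_j^2/4}=O(1)$. By Cauchy--Schwarz,
\[
\EE e^{Z_j}\le1+\EE Z_j+\EE\big[Z_j^2e^{|Z_j|}\big]\le1+e^{-\Omega(n)}+O(\lambda_j^2n^{2-k}).
\]
Since $\alpha<k-1$, the product of these expectations is $e^{o(n)}$. Thus $\Pr[\sum_jZ_j\ge n]\le e^{-n+o(n)}$. By a union bound, with probability $1-o(1)$ these terms contribute at most $\zeta$ to $\Phi(x)$, for all $2^n$ choices of $x$.

We next bound the terms with $|\rho_j|>\rho_0$. With probability $1-o(1)$, all pairwise correlations between components are $o(1)$. Then any bounded set of components satisfies $\sum_j\rho_j^2\le1+o(1)$, for every $x$. In particular, at most $2/\rho_0^2$ components have $|\rho_j|>\rho_0$, and together they contribute at most $1+\delta\rho_1^2+o(1)$.

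Comparing with $\Phi(a_1)$, we find that a maximizer has $\rho_1^2\ge1-\zeta/\delta-o(1)$. Since $\zeta$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
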